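\documentclass[oneside,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[arrow,matrix]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\boundary}{\partial}
\newcommand{\set}[2]{\{\,{#1} \mid {#2}\,\}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title[Equivalent definitions of relative hyperbolicity]{A short proof of the
equivalence of the definitions of relative hyperbolicity for countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short, self-contained proof of Hruska's theorem that the definitions
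of relative hyperbolicity due to Gromov, Farb, Bowditch, and Osin agree for
countable groups. Starting from a geometrically finite convergence action, we
guess the geodesics of the coned-off Cayley graph directly from the dynamics.
No crossratio or Floyd metric is constructed, and the theorems of Tukia and
Yaman on geometrically finite actions are not assumed. In the other direction,
we build a cusped space from an arbitrary fine hyperbolic graph, and we prove
that it is hyperbolic by inspecting its induced circuits.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Introduction}

Relatively hyperbolic groups first appeared in Gromov's essay \cite{Gromov87},
as groups acting on hyperbolic spaces with a compact part and finitely many
cusps. Farb \cite{Farb98} described them by means of the coned-off Cayley
graph, Bowditch \cite{Bowditch12} by means of fine graphs and of dynamics on a
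boundary, and Osin \cite{Osin06} by means of relative Dehn functions. Much of
the usefulness of the theory comes from the freedom to move among these
descriptions.

Hruska listed six definitions, (RH-1) through (RH-6), and showed that they
agree for all countable groups \cite[Theorems 1.1 and~5.1]{Hruska10}. We recall
them in Section~\ref{sec:Definitions}. The purpose of this article is to give a
short proof of his theorem.

\begin{thm}
\label{thm:Main}
Let $\PP$ be a finite collection of infinite subgroups of a countable
group~$G$. Then conditions \textup{(RH-1)} through \textup{(RH-6)} on the pair
$(G,\PP)$ are equivalent.

When they hold, every finite relative presentation has a linear relative Dehn
function. Moreover, for every finite relative generating set, the coned-off
Cayley graph is fine and hyperbolic, and it has Bounded Coset Penetration with
respect to any proper, left invariant metric on~$G$.
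\end{thm}

In (RH-5) we follow Hruska and measure penetration in the word metric of the
relative generating set. The last clause of the theorem uses a proper metric
instead, because it would otherwise be false; see Remark~\ref{rem:BCP}.

\subsection{Earlier proofs}
Hruska's proof assembles and adapts theorems of Yaman \cite{Yaman04}, Bowditch
\cite{Bowditch12}, Dahmani \cite{Dahmani03}, Osin \cite{Osin06}, and
Groves--Manning \cite{GrovesManning08}. Two steps carry most of the weight.

The first is the passage from dynamics to geometry. Yaman's argument, recently
extended to locally compact groups by Datta--Tomar \cite{DattaTomar26}, rests
on Bowditch's theory of hyperbolic crossratios \cite{Bowditch98}. It was
written for finitely generated peripheral subgroups. Gerasimov--Potyagailo
\cite{GP15,GP16} gave proofs with no such hypothesis, using systems of
entourages and Floyd metrics. They begin with an action that is cocompact on
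pairs, which is supplied by a theorem of Tukia \cite[Theorem~1C]{Tukia98}. A
third route is opened by Ding--Zalloum \cite{DingZalloum26}, who realize every
convergence action on a perfect compactum on the boundary of a hyperbolic
space. It again uses crossratios, and one must still pass from that space to a
fine graph.

The second step is the construction of a proper hyperbolic space from
combinatorial data. Bowditch's construction needs finite generation. Hruska
therefore goes from a fine graph to Bounded Coset Penetration, then to a
relative presentation, and then to a variant of the Groves--Manning space.

\subsection{The present proof}
Suppose $G$ acts geometrically finitely on $M$, and let $d$ be a metric on the
compactification $G \sqcup M$. We regard group elements and parabolic points as
the vertices of the coned-off Cayley graph. Our guess for a geodesic between
vertices $x$ and $y$ is the set
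\[
   I(x,y) = \set{g \in G}{d(g^{-1}x,g^{-1}y) > \epsilon}.
\]
Once the action is known to be cocompact on pairs, the triangle inequality for
$d$ says that triangles of these sets are thin. One compactness argument
(Lemma~\ref{lem:Descent}) shows that they are coarsely connected. This gives
relative finite generation, and a criterion of Masur--Schleimer gives
hyperbolicity. Cocompactness on pairs is itself proved by counting nested
annuli (Proposition~\ref{prop:Pairs}).

For the second step, we blow up the vertices of a fine hyperbolic graph into
horoballs. Every long induced circuit of the resulting graph has a shortcut of
bounded size, and this implies hyperbolicity.

The results we quote are Theorems~\ref{thm:Graphs} and~\ref{thm:Convergence},
together with standard properties of Gromov boundaries and Busemann functions.
None of them involves relative hyperbolicity or geometrical finiteness.

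Several ideas are borrowed, although we give the proofs. The compactification
$G \sqcup M$ is Gerasimov's attractor sum. Lemma~\ref{lem:Small} states what he
calls the Dynkin and perspectivity properties, and the deduction of fineness
from the latter is his \cite{Gerasimov12}. The thinness of the sets $I(x,y)$ is
a form of his notion of a divider. The annuli in Proposition~\ref{prop:Pairs}
are those of Ding--Zalloum \cite{DingZalloum26}, who refine
\cite[Proposition~8.2]{Bowditch98}, and minimizing over an orbit is the
classical Dirichlet domain argument. Our horoballs are modeled on those of
\cite{GrovesManning08,Hruska10}. Section~\ref{sec:Equivalence} shortens
arguments of Dahmani \cite{Dahmani03}, Osin \cite{Osin06}, and
Mart\'{\i}nez-Pedroza \cite{MartinezPedroza16}. What appears to be new is the
argument of Section~\ref{subsec:Intervals}, the derivation of Tukia's theorem
with no hyperbolic geometry, and the proof of Proposition~\ref{prop:Cusped}.

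\subsection{Summary of the sections}
Section~\ref{sec:Graphs} collects the facts we need about hyperbolic graphs and
horoballs, and Section~\ref{sec:Definitions} states the six definitions. In
Section~\ref{sec:Dynamics} we pass from a convergence action to the coned-off
Cayley graph. In Section~\ref{sec:Cusped} we construct the cusped space.
Section~\ref{sec:Equivalence} treats the definitions of Farb and Osin and
completes the proof of Theorem~\ref{thm:Main}.

\section{Hyperbolic graphs and horoballs}
\label{sec:Graphs}

Edges of graphs have length one, paths are edge paths, and hyperbolic graphs
are connected. An \emph{arc} is an embedded path, and a \emph{circuit} is an
embedded closed path of positive length. A circuit in a simplicial graph is
\emph{induced} if it has no \emph{chord}, that is, no edge outside the circuit
joins two of its vertices.

Suppose $2$--cells have been attached to a graph. The \emph{area} of a closed
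path is the least number of conjugates of cell boundaries and their inverses
needed to express it in the fundamental group of the graph. The complex has a
\emph{linear isoperimetric inequality} if, for some $C$, every closed path of
length $n$ has area at most $Cn$.

The first three parts of the next theorem are in Bridson--Haefliger
\cite[III.H.1.13, III.H.1.7, III.H.2.9]{BH99}. The fourth is the criterion of
Masur--Schleimer \cite{MasurSchleimer13}, in the form given by Bowditch
\cite[Proposition~3.1]{Bowditch14}.

\begin{thm}
\label{thm:Graphs}
Let $\Gamma$ be a connected graph.
\begin{enumerate}
\item \label{item:Local}
If $\Gamma$ is hyperbolic, there is a constant $k$ such that each closed path
of positive length has a nongeodesic subpath of length at most~$k$.
\item \label{item:Morse}
If $\Gamma$ is hyperbolic, then for each $\lambda$ there is $D \ge 1$ with the
following property. If the corresponding endpoints of two
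$(\lambda,0)$--quasigeodesics are at distance at most $1$, then each vertex of
one is within $D$ of a vertex of the other.
\item \label{item:Isoperimetric}
If $2$--cells of bounded perimeter can be attached to $\Gamma$ so as to give a
linear isoperimetric inequality, then $\Gamma$ is hyperbolic.
\item \label{item:Guess}
Suppose each pair of vertices $x,y$ is assigned a connected subgraph $L(x,y)$
containing $x$ and $y$. Suppose there is a constant $D$ such that $L(x,y)$ lies
in the $D$--neighborhood of $L(x,z) \cup L(z,y)$ for all $x,y,z$, and has
diameter at most $D$ when $x$ and $y$ are equal or adjacent. Then $\Gamma$ is
hyperbolic.
\end{enumerate}
\end{thm}

\begin{cor}
\label{cor:Dehn}
Let $\Gamma$ be hyperbolic, with $k$ as above. Attaching $2$--cells along the
circuits of length less than $2k$ gives a linear isoperimetric inequality.
\end{cor}

\begin{proof}
Any closed path can be shortened by splitting off a closed path of length less
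than $2k$, and the latter splits into fewer than $2k$ circuits and backtracks.
\end{proof}

Conversely, it is enough to find shortcuts for induced circuits.

\begin{lem}
\label{lem:Induced}
Let $\Gamma$ be a connected simplicial graph, and let $N \ge 3$. If each
induced circuit of length greater than $N$ has a nongeodesic subpath of length
at most $N$, then $\Gamma$ is hyperbolic.
\end{lem}

\begin{proof}
Attach a $2$--cell along every closed path of length at most $2N$. We show by
induction that a closed path $c$ of length $n \ge 2$ has area at most $n-2$.
This is clear for $n \le N$, so let $n>N$. If $c$ repeats a vertex or has a
chord, it splits into two shorter closed paths whose lengths satisfy
$n_1,n_2 \ge 2$ and $n_1+n_2 \le n+2$. Its area is then at most
$(n_1-2)+(n_2-2) \le n-2$. Otherwise $c$ is an induced circuit, and one cell
turns it into a closed path of length between $2$ and $n-1$. Now apply
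Theorem~\ref{thm:Graphs}(\ref{item:Isoperimetric}).
\end{proof}

Let $(X,\rho)$ be a proper geodesic hyperbolic space, and let $c$ be a geodesic
ray ending at $\xi \in \boundary X$. A \emph{horofunction} about $\xi$ is a
function $h$ at bounded distance from the $1$--Lipschitz Busemann function
\[
   x \mapsto \lim_{t \to \infty} \bigl( t - \rho(x,c(t)) \bigr).
\]
This agrees with the definition by centers of triangles in
\cite{Bowditch12,Hruska10}, which determines $h$ up to a bounded function and
is satisfied by Busemann functions. Along a ray $r$ ending at $\xi$, the
quantity $h(r(t))-h(r(0))-t$ is bounded independently of $r$ and $t$. Along any
other ray, $h$ tends to $-\infty$. A \emph{horoball} centered at $\xi$ is a set
$B$ with $\{h > D\} \subseteq B \subseteq \{h \ge -D\}$ for some such $h$ and
some constant~$D$.

\section{Six definitions of relative hyperbolicity}
\label{sec:Definitions}

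From now on $G$ is a countable group and $\PP$ is a finite, possibly empty,
collection of infinite subgroups. The labels of the definitions are those of
\cite{Hruska10}.

\subsection{Convergence actions}
An action of $G$ on a compact metrizable space $M$ with at least three points
is a \emph{convergence action} if it is properly discontinuous on the space of
distinct triples. One also admits the \emph{elementary} actions: a finite group
on the empty set, any group on one point, and a virtually cyclic group on two
points. A sequence $(g_n)$ of distinct elements \emph{collapses from $\xi$ to
$b$} if $g_n \to b$ uniformly on compact subsets of $M-\{\xi\}$. In that case
$(g_n^{-1})$ collapses from $b$ to~$\xi$.

An element is \emph{loxodromic} if it has infinite order and exactly two fixed
points. An infinite subgroup with no loxodromic element is \emph{parabolic},
and a point that it fixes is a \emph{parabolic point}. A parabolic point $p$ is
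\emph{bounded} if $\Stab(p)$ acts cocompactly on $M-\{p\}$. A point $\xi$ is
\emph{conical} if there are elements $g_n$ and points $a \ne b$ such that
$g_n\xi \to a$ and $g_n\eta \to b$ for all $\eta \ne \xi$.

We use the following basic facts; see \cite{Tukia94}, \cite{Bowditch99}, and
\cite[Theorem~3A]{Tukia98}.

\begin{thm}
\label{thm:Convergence}
A properly discontinuous isometric action on a proper hyperbolic space induces
a convergence action on its boundary. For any convergence action on $M$ the
following hold.
\begin{enumerate}
\item If $M$ has at least three points, every sequence of distinct elements has
a collapsing subsequence.
\item A parabolic subgroup fixes exactly one point. The stabilizer of that
point is a maximal parabolic subgroup.
\item No parabolic point is conical.
\end{enumerate}
\end{thm}

A convergence action is a \emph{geometrically finite} action of $(G,\PP)$ if
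each point is conical or bounded parabolic, and $\PP$ is a set of
representatives for the conjugacy classes of maximal parabolic subgroups.

\begin{defn}[RH-1]
The pair $(G,\PP)$ has a geometrically finite action on a compact metrizable
space.
\end{defn}

\begin{defn}[RH-2]
The group $G$ acts properly discontinuously by isometries on a proper
hyperbolic space $X$, and the action of $(G,\PP)$ on $\boundary X$ is
geometrically finite.
\end{defn}

\subsection{Cusp uniform actions}

\begin{defn}[RH-3]
The group $G$ acts properly discontinuously by isometries on a proper
hyperbolic space $X$, and $\PP$ represents the conjugacy classes of maximal
parabolic subgroups. There is an invariant family of disjoint open horoballs,
one centered at each parabolic point, such that $G$ acts cocompactly on the
complement of their union.
\end{defn}

\subsection{Fine graphs}
A graph is \emph{fine} if, for each $n$, each edge lies on only finitely many
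circuits of length $n$.

\begin{defn}[RH-4]
The group $G$ acts on a fine hyperbolic graph with finite edge stabilizers and
finitely many orbits of edges, and $\PP$ represents the conjugacy classes of
infinite vertex stabilizers.
\end{defn}

Such a graph has only finitely many orbits of circuits of each length.

\subsection{The coned-off Cayley graph}
Let $S \subseteq G$ be a finite symmetric set. The \emph{coned-off Cayley
graph} $\hat\Gamma(S)$ has a vertex for each element of $G$, and a \emph{cone
vertex} for each coset $gP$ with $P \in \PP$. It has an edge from $g$ to $gs$
for each $(g,s) \in G \times S$, and an edge from each cone vertex to each
element of its coset. The group acts freely on the edges, with finitely many
orbits. We call $S$ a \emph{relative generating set} if $\hat\Gamma(S)$ is
connected. The word metric $d_S$ on $G$ is allowed to take the value~$\infty$.

Consider two $(\lambda,0)$--quasigeodesics $\gamma,\gamma'$ in $\hat\Gamma(S)$
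that begin at the same element of $G$ and end at elements of $G$ at
$d_S$--distance at most $1$. Assume that neither \emph{backtracks}, that is,
neither returns to a coset after passing through its cone vertex and leaving
the coset. Let $v$ be a cone vertex of $\gamma$. The following are called
\emph{$\lambda$--pairs at $v$}.
\begin{enumerate}
\item If $v \notin \gamma'$, the two neighbors of $v$ on $\gamma$.
\item If $v \in \gamma'$, the two predecessors of $v$ on $\gamma$ and
$\gamma'$, and also its two successors.
\end{enumerate}
We say that $\hat\Gamma(S)$ has \emph{Bounded Coset Penetration} (BCP) with
respect to a metric on $G$ if, for each $\lambda \ge 1$, the distance between
the members of a $\lambda$--pair is bounded. Farb gives the edges at cone
vertices length $1/2$, which only changes $\lambda$ by a factor of at most~$2$.

\begin{defn}[RH-5]
For some finite relative generating set $S$, the graph $\hat\Gamma(S)$ is
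hyperbolic and has BCP with respect to $d_S$.
\end{defn}

\begin{rem}
\label{rem:BCP}
BCP with respect to a proper, left invariant metric says that, for each
$\lambda$, the $\lambda$--pairs $(g,g')$ give only finitely many elements
$g^{-1}g'$. We call this \emph{proper BCP}. It follows from BCP with respect to
$d_S$, and the two are the same when $S$ generates $G$. We will show that
(RH-5) is equivalent to hyperbolicity and proper BCP for some $S$, and also for
every~$S$.

The word ``some'' in (RH-5) itself cannot be replaced by ``every,'' as it is in
\cite{Hruska10}. Take $G = \langle a \rangle * \langle b \rangle \cong \Z*\Z$,
relative to its factors, and $S=\{(ab)^{\pm1}\}$. Comparing the edge from $1$
to $ab$ with the path through $a$ shows that $(1,a)$ is a $\lambda$--pair for
large $\lambda$, but $d_S(1,a)=\infty$. The use of proper metrics to avoid this
problem is due to Yang \cite{Yang14}.
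\end{rem}

\subsection{Relative Dehn functions}
Let $S$ be a finite relative generating set, and let $N$ be the kernel of the
natural map from $F = F(S) * (*_{P \in \PP} P)$ onto $G$. A \emph{finite
relative presentation} consists of $S$ and a finite set $R$ that normally
generates $N$. Its \emph{relative Dehn function is linear} if, for some $C$,
each element of $N$ given by a word of length $n$ in $S^{\pm1}$ and the
elements of the groups $P$ is a product of at most $Cn$ conjugates of elements
of~$R^{\pm1}$.

\begin{defn}[RH-6]
Some finite relative presentation of $(G,\PP)$ has a linear relative Dehn
function.
\end{defn}

Our proof passes through one further condition.

\begin{defn}[RH-0]
There is a finite relative generating set, and $\hat\Gamma(S)$ is fine and
hyperbolic for every finite relative generating set $S$.
\end{defn}

\section{From dynamics to the coned-off Cayley graph}
\label{sec:Dynamics}

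In this section we prove the following theorem.

\begin{thm}
\label{thm:Dynamics}
Condition \textup{(RH-1)} implies \textup{(RH-0)}.
\end{thm}

If the action is elementary, then either $G$ is finite or virtually cyclic and
$\PP=\emptyset$, or else $\PP=\{G\}$. In the first case $\hat\Gamma(S)$ is
locally finite and hyperbolic. In the second it is the cone on a locally finite
graph, so it is bounded and fine. Hence we assume throughout the section that
$(G,\PP)$ acts geometrically finitely on a space $M$ with at least three
points.

\subsection{Compactifying the group}

\begin{lem}
\label{lem:Perfect}
If $\xi$ is conical, some sequence $(g_n)$ collapses from $\xi$ to a point $b$
while $g_n\xi \to a \ne b$. If $\xi$ is parabolic, every collapsing sequence in
$\Stab(\xi)$ collapses from $\xi$ to $\xi$. The space $M$ has no isolated
points.
\end{lem}

\begin{proof}
The sequence in the definition of a conical point has no constant subsequence,
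so a subsequence collapses, say from $\xi'$ to $b'$. A point other than $\xi$
and $\xi'$ shows that $b'=b$. Then $\xi'=\xi$, because $a \ne b$.

If a collapsing sequence fixes $\xi$, then either it or its inverse collapses
from $\xi$. If $\xi$ is parabolic, this sequence must collapse to $\xi$, or
else $\xi$ would be conical.

Thus for each $\xi \in M$ some sequence $(g_n)$ collapses from $\xi$. If $\xi$
were isolated, the diameter of $g_n(M-\{\xi\}) = M-\{g_n\xi\}$ would tend to
zero. This is impossible, as $M$ has at least three points.
\end{proof}

\begin{lem}
\label{lem:Compactify}
The set $T=G \sqcup M$ has a compact metrizable topology, extending that of
$M$, in which $G$ acts by homeomorphisms and the points of $G$ are isolated. A
sequence that collapses from $\xi$ to $b$ on $M$ also does so on~$T$.
\end{lem}

\begin{proof}
Being perfect, $M$ carries a Borel probability measure $\mu$ without atoms.
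Give the space $\Prob(M)$ of such measures, with or without atoms, its weak
topology, and let $G \cup \{\infty\}$ be the one-point compactification of $G$.
Embed $T$ equivariantly in $\Prob(M) \times (G \cup \{\infty\})$ by
$g \mapsto (g\mu,g)$ and $x \mapsto (\delta_x,\infty)$.

Suppose $(g_n)$ collapses from $\xi$ to $b$, and $\nu_n \to \nu$ with
$\nu(\{\xi\})=0$. A small closed neighborhood of $\xi$ has small
$\nu_n$--measure for all large $n$, so $g_n\nu_n \to \delta_b$. Taking
$\nu_n=\mu$ shows that $g_n \to b$ in $T$. Hence $T$ is compact. Now let
$t_n \to t \ne \xi$ in $T$. The measure belonging to $t$ has no atom at $\xi$,
and $b$ is the only point of $T$ whose measure is $\delta_b$. So
$g_nt_n \to b$. This applies to every subsequence of $(g_n)$, which proves the
last assertion.
\end{proof}

Fix a metric $d$ on $T$, with open balls $B(y,r)$. Let $V \subseteq T$ consist
of $G$ and the parabolic points. If $p$ is the fixed point of $P \in \PP$, we
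identify $gp$ with the cone vertex of $gP$. By
Theorem~\ref{thm:Convergence}(2), this makes $V$ the vertex set of every
$\hat\Gamma(S)$.

\begin{lem}
\label{lem:Small}
Let $\delta>0$.
\begin{enumerate}
\item \label{item:Dynkin}
For all but finitely many $g \in G$ the following holds: if $A,A' \subseteq T$
are at distance at least $\delta$, then $gA$ or $gA'$ has diameter less
than~$\delta$.
\item \label{item:Perspective}
If $(g_n)$ collapses to $b$, then $g_nx \to b$ for every $x \in V$. Hence for
$x,y \in V$, only finitely many $g$ satisfy $d(gx,gy) \ge \delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $(g_n)$ collapse from $\xi$ to $b$. One of $A$ and $A'$ misses
$B(\xi,\delta/2)$, and the image under $g_n$ of the complement of this ball has
diameter tending to zero. So there cannot be infinitely many exceptions to~(1).
The convergence in (2) is clear if $x \ne \xi$. If $x=\xi$, then $x$ is
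parabolic, and it holds because $x$ is not conical.
\end{proof}

The next lemma lets us treat conical and parabolic points together.

\begin{lem}
\label{lem:Zoom}
Let $y_n \to \xi$ in $T$, with $y_n \ne \xi$. Then there are indices
$n_1<n_2<\cdots$ and a sequence $(g_k)$ collapsing from $\xi$ to a point $b$,
such that $g_ky_{n_k} \to a \ne b$. If $\xi$ is conical, the $n_k$ may be
replaced by any larger indices. If $\xi$ is parabolic, each $g_k$ fixes~$\xi$.
\end{lem}

\begin{proof}
Note that $\xi \in M$, since it is not isolated. If $\xi$ is conical, take
$(g_k)$ from Lemma~\ref{lem:Perfect}, and choose $n_k$ so that
$d(g_ky_n,g_k\xi)<1/k$ for all $n \ge n_k$.

Suppose $\xi$ is parabolic, and let $C \subseteq M-\{\xi\}$ be a compact set
whose translates under $P=\Stab(\xi)$ cover $M-\{\xi\}$. We pass to
subsequences freely. It suffices to find $g_n \in P$ with
$g_ny_n \to a \ne \xi$. Indeed, such a sequence $(g_n)$ has no constant
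subsequence, so a subsequence collapses from $\xi$ to $\xi$.

If the $y_n$ lie in $M$, we move them into $C$. Suppose instead that they lie
in $G$ and that $y_n^{-1}\xi \to \zeta$. Choose $x \in M-\{\zeta\}$. For large
$n$ we have $y_nx \ne \xi$, so there is $g_n \in P$ such that $u_n=g_ny_n$
sends $x$ into $C$. If $(u_n)$ has a constant subsequence, we are done.
Otherwise we may assume that it collapses, say from $\zeta'$ to $a$. By
Lemma~\ref{lem:Small}(\ref{item:Perspective}) we have
$\zeta' = \lim u_n^{-1}\xi = \lim y_n^{-1}\xi = \zeta$. As $x \ne \zeta$, it
follows that $\lim u_n = a = \lim u_nx \in C$.
\end{proof}

\subsection{Cocompactness on pairs}
For pairs in $M$, the following statement is Tukia's theorem
\cite[Theorem~1C]{Tukia98}.

\begin{prop}
\label{prop:Pairs}
There is $\epsilon>0$ such that for any distinct $x,y \in T$, some $g \in G$
satisfies $d(gx,gy)>\epsilon$.
\end{prop}

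\begin{proof}
For each $k \ge 1$, choose $0<r_k \le 1/(2k)$ so that for all $g \in G$ and
$y \in T$, one of the sets
\[
   gB(y,r_k) \qquad \text{and} \qquad T-gB(y,1/k)
\]
has diameter less than $1/k$. This is automatic for all but finitely many $g$
by Lemma~\ref{lem:Small}(\ref{item:Dynkin}), and the remaining $g$ are
uniformly continuous. Cover $T$ by finitely many balls $B(y,r_k)$. For $y$ one
of their centers and $g \in G$, call $(U,U') = (gB(y,r_k),\,gB(y,1/k))$ an
\emph{annulus}. The family of all annuli, for all $k$, is $G$--invariant and
has two properties.
\begin{itemize}
\item[(a)] For each neighborhood $W$ of a point $\xi$, some annulus satisfies
$\xi \in U \subseteq U' \subseteq W$.
\item[(b)] For each $\delta>0$, only finitely many annuli have both
$\diam U \ge \delta$ and $\diam(T-U') \ge \delta$.
\end{itemize}
The first is clear. In the second, $k<1/\delta$ by the choice of $r_k$, and
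Lemma~\ref{lem:Small}(\ref{item:Dynkin}) leaves finitely many $g$ for each~$k$.

Fix a two-point set $E \subseteq G$. A \emph{chain around} a set $A$ is a
sequence of annuli, necessarily distinct, with
\[
   A \subseteq U_1 \subseteq U_1' \subsetneq U_2 \subseteq U_2' \subsetneq
   \cdots \subsetneq U_m \subseteq U_m' \subseteq T-E.
\]
Let $\ell(A) \ge 0$ be the greatest length of such a chain. By (b), it is
finite if $A$ has two points.

If the proposition fails, there are two-point sets $A_n$ with
$\sup_{g} \diam gA_n \to 0$. Replace each by a translate that minimizes $\ell$
in its orbit. After passing to a subsequence, the $A_n$ converge to a point
$\xi$. Apply Lemma~\ref{lem:Zoom} to points $y_n \in A_n-\{\xi\}$ and renumber.
We obtain $(g_n)$ collapsing from $\xi$ to $b$, such that the sets $g_nA_n$
converge to a point $a \ne b$. Put $\delta=d(a,b)/3$ and $W=B(a,2\delta)$. Then
the sets $g_n^{-1}W$ converge uniformly to $\xi$.

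Let $n$ be large, and take a longest chain around $g_nA_n$. Each $U_i$ meets
$B(a,\delta)$, so $\diam U_i \ge \delta$ whenever $U_i \not\subseteq W$. Also
$T-U_i'$ contains $E$. By (b), the number of $i$ with $U_i \not\subseteq W$ is
at most a constant $C$ independent of $n$. Delete the last $C+1$ annuli, or all
of them if there are fewer. The sets that remain lie in $W$. Applying
$g_n^{-1}$ gives at least $\ell(g_nA_n)-C-1$ nested annuli around $A_n$ and
inside $g_n^{-1}W$.

On the other hand, $\xi \in M$ is not isolated, so (a) gives a chain of length
$C+2$ around $\{\xi\}$. For large $n$, its first set strictly contains
$g_n^{-1}W$. Concatenating, we find that $\ell(A_n) > \ell(g_nA_n)$. This
contradicts the choice of $A_n$.
\end{proof}

\subsection{Guessing geodesics}
\label{subsec:Intervals}
Fix $\epsilon$ as in Proposition~\ref{prop:Pairs}. Write
$d_g(x,y)=d(g^{-1}x,g^{-1}y)$ for the metric as seen from $g \in G$, and put
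\[
   I(x,y) = \set{g \in G}{d_g(x,y)>\epsilon}, \qquad
   B_g(y) = \set{t \in T}{d_g(t,y)<\epsilon}.
\]
Then $I(hx,hy)=hI(x,y)$ and $B_{hg}(hy)=hB_g(y)$. For distinct $x,y \in V$ the
set $I(x,y)$ is nonempty by Proposition~\ref{prop:Pairs}, and it is finite by
Lemma~\ref{lem:Small}(\ref{item:Perspective}).

\begin{lem}
\label{lem:Thin}
There is a finite set $Q \subseteq G$ such that for all $x,y,z \in T$ and
$g \in I(x,y)$, the set $gQ$ meets $I(x,z) \cup I(z,y)$.
\end{lem}

\begin{proof}
The compact set $\{d \ge \epsilon/2\} \subseteq T \times T$ is covered by the
open sets $\{d_q>\epsilon\}$ with $q \in G$. Let $Q$ index a finite subcover.
If $g \in I(x,y)$, then one of the pairs $(g^{-1}x,g^{-1}z)$ and
$(g^{-1}z,g^{-1}y)$ lies in this compact set.
\end{proof}

Let $S_1 \subseteq S_2 \subseteq \cdots$ be finite symmetric sets with union
$G$, and let $\rho_n$ be the path metric of $\hat\Gamma(S_n)$, which may take
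the value $\infty$. These metrics are $G$--invariant and decrease with $n$. Any
two vertices, at least one of which lies in $G$, are at $\rho_n$--distance at
most $2$ for all large $n$.

\begin{lem}
\label{lem:Descent}
For some $n$ the following holds. If $x,y \in V$ and $g \in I(x,y)$, then
either $\rho_n(g,y) \le 2$, or there is $h \in I(x,y)$ with $\rho_n(g,h) \le 4$
and $B_h(y) \subsetneq B_g(y)$.
\end{lem}

\begin{proof}
Suppose that for each $n$ there is a counterexample $(x_n,y_n,g)$. By
equivariance we may take $g=1$. Thus $d(x_n,y_n)>\epsilon$ and
$\rho_n(1,y_n)>2$, so no point occurs infinitely often among the $y_n$. A
counterexample for $n$ is also one for all smaller indices. We may therefore
pass to a subsequence, renumber, and assume that $x_n \to x$ and $y_n \to \xi$
with $y_n \ne \xi$. Note that $x \ne \xi$.

Take $g_k$, $n_k$, $a$, and $b$ from Lemma~\ref{lem:Zoom}. Choose $f \in G$
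with $d(fa,fb)>\epsilon$, and put $h_k=(fg_k)^{-1}$. We show that for large $k$
the element $h=h_k$ has the three required properties at index $n_k$, which is
a contradiction.

First, $\rho_{n_k}(1,h_k) \le 4$. If $\xi$ is conical, we arrange this by
enlarging $n_k$ until $h_k \in S_{n_k}$. If $\xi$ is parabolic, it is a vertex
fixed by $g_k$, so for large $k$ we have
\[
   \rho_{n_k}(1,h_k) \le \rho_{n_k}(1,\xi) + \rho_{n_k}(\xi,f^{-1}) \le 4.
\]

Second, $d_{h_k}(x_{n_k},y_{n_k}) \to d(fb,fa) > \epsilon$. So
$h_k \in I(x_{n_k},y_{n_k})$ for large $k$.

Third, the balls $B(h_k^{-1}y_{n_k},\epsilon)$ eventually lie in a fixed
compact set that misses $fb$, and $(h_k)$ collapses from $fb$ to $\xi$. Hence
their images $B_{h_k}(y_{n_k})$ under $h_k$ converge uniformly to $\xi$. But
$B_1(y_{n_k})$ eventually contains $B(\xi,\epsilon/2)$, which has more than one
point. So $B_{h_k}(y_{n_k}) \subsetneq B_1(y_{n_k})$ for large~$k$.
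\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Dynamics}]
Fix $n$ as in Lemma~\ref{lem:Descent}, and let $x,y \in V$ be distinct. Start
at any $g \in I(x,y)$ and apply the lemma repeatedly. The balls strictly
decrease and $I(x,y)$ is finite, so the process stops, and it stops within
distance $2$ of $y$. By symmetry we can also travel from $g$ to $x$. Thus any
two points of
\[
   J(x,y) = \{x,y\} \cup I(x,y)
\]
are joined within this set by steps of $\rho_n$--length at most $4$. In
particular $\hat\Gamma(S_n)$ is connected, so $S_n$ is a finite relative
generating set.

Now let $S$ be any finite relative generating set. The metric of
$\hat\Gamma(S)$ is at most $\lambda\rho_n$ for some integer $\lambda$. Let
$L(x,y)$ be the subgraph of $\hat\Gamma(S)$ spanned by the vertices within
$4\lambda$ of $J(x,y)$, where $J(x,x)=\{x\}$. This subgraph is connected and
contains $x$ and $y$. By Lemma~\ref{lem:Thin}, it lies in a uniform
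neighborhood of $L(x,z) \cup L(z,y)$. Its diameter is bounded for equal or
adjacent $x,y$, since $J(x,y)$ is finite and there are finitely many orbits of
edges. By Theorem~\ref{thm:Graphs}(\ref{item:Guess}), $\hat\Gamma(S)$ is
hyperbolic.

For fineness, we show by induction on $m$ that any two vertices $x \ne y$ are
joined by only finitely many arcs of length at most $m$. Such an arc contains
an edge whose endpoints are at $d$--distance at least $d(x,y)/m$. There are
only finitely many such edges, by
Lemma~\ref{lem:Small}(\ref{item:Perspective}). Deleting the edge leaves two
shorter arcs, possibly trivial, and the inductive hypothesis applies to each of
them.
\end{proof}

\section{The cusped space of a fine graph}
\label{sec:Cusped}

In this section we prove that (RH-4) implies (RH-3), and that (RH-3) implies
(RH-2). Both proofs use the following classical argument; compare
\cite{Bowditch12}.

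\begin{lem}
\label{lem:Horoballs}
Let $G$ act properly discontinuously by isometries on a proper hyperbolic space
$X$. Let $U$ be the union of an invariant family of disjoint open horoballs,
and suppose $G$ acts cocompactly on $X-U$. If $\xi \in \boundary X$ is not the
center of one of these horoballs, then $\xi$ is conical. If it is, then
$\Stab(\xi)$ acts cocompactly on $\boundary X-\{\xi\}$.
\end{lem}

\begin{proof}
Let $C$ be a compact set whose translates cover $X-U$. Suppose $\xi$ is not a
center, and let $c$ be a ray ending at $\xi$. No tail of $c$ lies in one of the
horoballs, so by connectedness no tail lies in $U$. Choose $t_n \to \infty$ and
$g_n \in G$ with $g_nc(t_n) \in C$. After passing to a subsequence, the
geodesics $t \mapsto g_nc(t_n+t)$ converge to a line, with endpoints
$b=\lim g_nc(0)$ and $a=\lim g_n\xi$. For $\eta \ne \xi$, the Gromov product of
$\eta$ and $c(0)$ at $c(t_n)$ tends to infinity, so $g_n\eta \to b$. Thus $\xi$
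is conical.

Suppose $\xi$ is the center of the horoball $B$. The frontier $Z$ of $B$ lies
in $X-U$. Moving toward $\xi$, we see that each point of $Z$ is a bounded
distance from a unit ball contained in $B$. Distinct translates of $B$ are
disjoint and $X$ is proper, so only finitely many translates
$g_1B,\dots,g_mB$ have frontier meeting $C$. If $z \in Z$ and $gz \in C$, then
$gB=g_iB$ for some $i$. Hence $g_i^{-1}g$ fixes $\xi$ and carries $z$ into the
compact set $C'=\bigcup_i g_i^{-1}C$. Every line from a point $\eta \ne \xi$ to
$\xi$ meets $Z$. So some translate of $\eta$ under $\Stab(\xi)$ is joined to
$\xi$ by a line that meets $C'$. The points joined to $\xi$ in this way form a
compact subset of $\boundary X-\{\xi\}$, by the Arzel\`a--Ascoli theorem.
\end{proof}

\begin{cor}
\label{cor:RH32}
Condition \textup{(RH-3)} implies \textup{(RH-2)}. \qed
\end{cor}

Now let $G$ act on a graph $K$ as in (RH-4). By fineness, only finitely many
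edges join any two vertices. We may therefore delete loops, merge parallel
edges, and assume that $K$ is simplicial. If $K$ is a single vertex, we replace
it by the star whose leaves are the elements of $G$. A vertex has infinite
valence exactly when its stabilizer is infinite. Let $k$ be the constant of
Theorem~\ref{thm:Graphs}(\ref{item:Local}) for~$K$.

Write $\bar e$ for the reverse of an oriented edge $e$. A \emph{corner} is a
pair $(e,e')$ of oriented edges with the same initial vertex. It is a corner of
a given path if $\bar e$ and $e'$ are consecutive on that path. An invariant
set of corners has finitely many orbits exactly when, as a relation on oriented
edges, it relates each edge to only finitely many others. This property is
preserved by composition of relations. So we can choose invariant, symmetric,
reflexive sets of corners $E_1 \subseteq E_2 \subseteq \cdots$, each with
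finitely many orbits, such that
\begin{enumerate}
\item $E_1$ contains the corners of all circuits of length less than $2k$, and
all corners at vertices of finite valence;
\item $E_n \circ E_n \circ E_n \circ E_n \subseteq E_{n+1}$; and
\item every corner lies in some $E_n$.
\end{enumerate}
The first condition can be met because $K$ is fine, and the third because $G$
is countable.

\begin{defn}[The cusped space]
The graph $X$ has a vertex $(e,n)$ of \emph{level} $n$ for each oriented edge
$e$ of $K$ and each integer $n \ge 0$. If the initial vertex of $e$ has finite
valence, we allow only $n \le 1$. We identify $(e,0)$ with $(\bar e,0)$. A
\emph{vertical} edge joins $(e,n)$ to $(e,n+1)$. For $n \ge 1$, a
\emph{horizontal} edge joins $(e,n)$ to $(e',n)$ whenever $e \ne e'$ and
$(e,e') \in E_n$.

For a vertex $v$ of $K$, let $H_v$ be the subgraph spanned by the vertices
$(e,n)$ such that $e$ starts at $v$ and $n \ge 1$.
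\end{defn}

Each $H_v$ is connected, and collapsing each of them to a point gives the
barycentric subdivision of $K$. Thus $X$ is connected. It is also simplicial
and locally finite, and its vertex stabilizers are finite. So $G$ acts properly
discontinuously on $X$. Let $\rho$ denote the metric of~$X$.

\begin{prop}
\label{prop:Cusped}
The graph $X$ is hyperbolic.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:Induced} with $N=\max\{5,3k\}$. Let $c$ be an induced
circuit of length greater than $N$.

Suppose first that $c$ lies in some $H_v$. Then $v$ has infinite valence, since
otherwise $H_v$ is a complete graph. Let $n$ be the lowest level reached by
$c$, and take a maximal horizontal subpath of $c$ at that level. It has at
least one edge. If it has four or more, then any four consecutive ones can be
replaced by a path of length three through level $n+1$. If it has at most
three, then together with the vertical edges before and after it, it forms a
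path of length at most five whose endpoints are adjacent at level $n+1$. In
either case we have the required nongeodesic subpath.

Otherwise $c$ contains a vertex of level zero. Such vertices have valence two,
so $c$ projects to a closed path of positive length in $K$ that crosses no edge
twice. Let $\alpha=e_1\cdots e_j$ be a shortest nongeodesic subpath of the
projection, so that $2 \le j \le k$. All proper subpaths of $\alpha$ are
geodesic. If the endpoints of $\alpha$ coincided, we would have $j=2$ and
$e_2=\bar e_1$, which is excluded. So $\alpha$ is an arc. Let $\beta$ be a
geodesic with the same endpoints, of length $i<j$. It misses the interior
vertices of $\alpha$, since any path with these endpoints through such a vertex
has length at least $j$. Hence $\alpha$ and $\beta$ form a circuit of length
less than $2k$, and all its corners lie in $E_1$.

In particular, the vertices $(\bar e_t,1)$ and $(e_{t+1},1)$ of $c$ are
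adjacent for $1 \le t<j$. As $c$ is induced, it contains the edge between them.
Thus $c$ contains the path
\[
   (e_1,1),\ (e_1,0),\ (\bar e_1,1),\ (e_2,1),\ (e_2,0),\ \dots,\ (\bar e_j,1),
\]
of length $3j-1 \le N$. In the same way $\beta$ lifts to a path of length
$3i-1$. Adding one horizontal edge at each end of this lift gives a path from
$(e_1,1)$ to $(\bar e_j,1)$ of length $3i+1<3j-1$.
\end{proof}

\begin{thm}
\label{thm:RH43}
Condition \textup{(RH-4)} implies \textup{(RH-3)}.
\end{thm}

\begin{proof}
Let $v$ have infinite valence. Define a $1$--Lipschitz function $h_v$ on $X$ to
be the level on $H_v$, extended linearly along edges, and to be
$1-\rho(\cdot,H_v)$ elsewhere. Let $x$ be a vertex of $X$, and let $e$ start at
$v$. For all large $n$ we have
\[
   n-h_v(x) \le \rho\bigl(x,(e,n)\bigr) \le n-h_v(x)+1.
\]
The lower bound is the Lipschitz property. For the upper bound, go from $x$ to
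a nearest vertex of $H_v$, climb to level $n$, and cross at most one horizontal
edge. It follows that the vertical rays in $H_v$ are geodesics with a common
endpoint $\xi_v$, and that $h_v$ is a horofunction about $\xi_v$.

The open horoball $\{h_v>0\}$ is the open $1$--neighborhood of $H_v$. These
horoballs form an invariant disjoint family. The complement of their union is a
subgraph with finitely many orbits of vertices and edges.

It remains to identify the parabolic points. For $w \ne v$, the function $h_v$
tends to $-\infty$ along the vertical rays of $H_w$, so $\xi_w \ne \xi_v$.
Hence $\Stab(\xi_v)=\Stab(v)$. This group is infinite and preserves $h_v$.
Suppose one of its elements $g$ fixes a second point $\eta \in \boundary X$.
The points with $h_v=0$ on lines from $\eta$ to $\xi_v$ form a nonempty,
bounded, $g$--invariant set, so $g$ has finite order. Thus $\Stab(v)$ contains
no loxodromic element, and $\xi_v$ is a parabolic point. All points other than
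the $\xi_v$ are conical by Lemma~\ref{lem:Horoballs}, and hence are not
parabolic. So the maximal parabolic subgroups are exactly the infinite vertex
stabilizers of~$K$.
\end{proof}

\section{Equivalence of the definitions}
\label{sec:Equivalence}

We prove Theorem~\ref{thm:Main} by means of the following implications.
\[
\xymatrix{
   \text{(RH-1)} \ar@{=>}[r] &
   \text{(RH-0)} \ar@{=>}[r] \ar@{=>}[dr] &
   \text{(RH-5)} \ar@{=>}[r] &
   \text{(RH-4)} \ar@{=>}[d] \\
   \text{(RH-2)} \ar@{=>}[u] & &
   \text{(RH-6)} \ar@{=>}[ur] &
   \text{(RH-3)} \ar@{=>}@/^1.8pc/[lll]
}
\]
\medskip

\noindent
That (RH-2) implies (RH-1) is immediate. In view of
Theorems~\ref{thm:Dynamics} and~\ref{thm:RH43} and Corollary~\ref{cor:RH32},
only the four arrows involving (RH-5) and (RH-6) remain. The additional
assertions of Theorem~\ref{thm:Main} will be deduced from (RH-0) along the way.

\begin{lem}
\label{lem:ConedOff}
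If some $\hat\Gamma(S)$ is fine and hyperbolic, then \textup{(RH-4)} holds.
\end{lem}

\begin{proof}
The infinite vertex stabilizers are the conjugates of the members of $\PP$. We
need only check that no two members are conjugate. If they were, an infinite
subgroup would fix both endpoints of a nontrivial arc $\alpha$. Let $e$ be an
edge of $\alpha$. For all but finitely many $g$ in that subgroup, $g\alpha$
shares no edge with $\alpha$. Then $\alpha \cup g\alpha$ contains a circuit
through $e$ and an edge of $g\alpha$. These circuits have bounded length, and
each arises from only finitely many $g$. This contradicts fineness.
\end{proof}

\begin{proof}[Proof of \textup{(RH-0)}~$\Longrightarrow$~\textup{(RH-5)}]
Let $S$ be any finite relative generating set. We claim that the members of a
$\lambda$--pair at $v$ are joined by a path that avoids $v$ and has length
bounded in terms of $\lambda$.

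Let $\gamma,\gamma'$ be the quasigeodesics in question, which are arcs, and let
$D$ be given by Theorem~\ref{thm:Graphs}(\ref{item:Morse}). Let $\sigma$ be one
of the two subpaths of $\gamma$ from $v$ to an endpoint. Let $\sigma'$ be the
corresponding subpath of $\gamma'$ if $v \in \gamma'$, and all of $\gamma'$
otherwise. Follow $\sigma$ from $v$ until it reaches a vertex $w$ at distance
$D+1$ from $v$, or until it ends, in which case let $w$ be its endpoint. This
takes at most $\lambda(D+1)$ steps. Now $w$ is joined to a vertex $w'$ of
$\sigma'$ by a path of length at most $D$ that avoids $v$. In the first case
this follows from the choice of $D$, and in the second from the condition on
the endpoints of $\gamma$ and $\gamma'$. Note that $w'$ is within $2D+1$ of
$v$.

If $v \in \gamma'$, follow $\sigma'$ from $w'$ back to the neighbor of $v$. If
$v \notin \gamma'$, carry out the construction for both choices of $\sigma$,
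and join the two resulting points $w'$ along $\gamma'$. In either case the
subpath of $\gamma'$ that we use has length at most $\lambda(4D+2)$. This
proves the claim.

Consequently, if $(g,g')$ is a $\lambda$--pair at $v$ with $g \ne g'$, then $g$
and $g'$ are the neighbors of $v$ on a circuit of bounded length. There are
finitely many orbits of such circuits, so $g^{-1}g'$ takes finitely many
values. Thus every $\hat\Gamma(S)$ has proper BCP.

To obtain BCP with respect to $d_S$, we choose $S$ so that these values lie in
the subgroup $\langle S \rangle$. Start with any finite relative generating set
$S_0$, with $k$ as in Corollary~\ref{cor:Dehn}. Form $S$ by adding all elements
$g^{-1}g'$, where $g,g'$ are the neighbors of a cone vertex on a circuit of
length less than $2k$ in $\hat\Gamma(S_0)$. The mod~$2$ cycles of
$\hat\Gamma(S)$ are generated by these circuits, together with triangles made
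of a new edge and two edges at a cone vertex. Given a cone vertex $v$ and a
left coset of $\langle S \rangle$, each generator has an even number of edges
from $v$ to that coset. The same is then true of every circuit. So the two
neighbors of a cone vertex on any circuit lie in one left coset of
$\langle S \rangle$, as required.
\end{proof}

\begin{proof}[Proof of \textup{(RH-5)}~$\Longrightarrow$~\textup{(RH-4)}]
We assume only that $\hat\Gamma(S)$ is hyperbolic and has proper BCP. By
Lemma~\ref{lem:ConedOff}, it suffices to prove fineness. Edges have finite
multiplicity, so we may work in the underlying simplicial graph.

Let $c$ be an induced circuit of length $n$, and let $v$ be a cone vertex of
$c$ with neighbors $g,g'$. The two arcs of $c$ from $g$ to $g'$ are
$(2n,0)$--quasigeodesics, as is any arc of length at most $n$. They do not
backtrack, because $c$ has no chord. So $(g,g')$ is a $2n$--pair, and
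$g^{-1}g'$ lies in a finite set depending only on $n$. All other vertices have
finite valence. Hence each edge lies on only finitely many induced circuits of
length~$n$.

A circuit through an edge $e$ that is not induced is determined by two shorter
circuits sharing a chord, one of which contains $e$. Fineness follows by
induction on~$n$.
\end{proof}

For the last two implications we translate (RH-6) into a statement about
$\hat\Gamma(S)$. The coned-off Cayley graph of the free product $F$, with
respect to $S$ and the factors $P$, is a tree. The kernel $N$ meets each
conjugate of each factor $P$ trivially, so it acts freely on this tree, and the
quotient is $\hat\Gamma(S)$. Thus $N=\pi_1(\hat\Gamma(S),1)$. A word of length
$n$ traces a path of length at most $2n$. Conversely, up to homotopy, a path of
length $n$ between elements of $G$ is traced by a word of length at most $n$.

Given a finite set $R \subseteq N$, let $Y(R)$ be the complex obtained by
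attaching $2$--cells along the $G$--translates of the paths traced by $R$. The
area of a closed path is the least number of conjugates of elements of
$R^{\pm1}$ needed to express it in $N$. Therefore $S$ and $R$ form a relative
presentation with linear relative Dehn function if and only if $Y(R)$ has a
linear isoperimetric inequality.

\begin{proof}[Proof of \textup{(RH-0)}~$\Longrightarrow$~\textup{(RH-6)}]
Let $S$ be any finite relative generating set, with $k$ as in
Corollary~\ref{cor:Dehn}. By fineness, the circuits of length less than $2k$
fall into finitely many orbits. Let $R$ represent them. Then $Y(R)$ has a
linear isoperimetric inequality. If $R'$ is any other finite set that normally
generates $N$, then each element of $R$ has finite area in $Y(R')$, so $Y(R')$
has a linear isoperimetric inequality as well. Thus every finite relative
presentation has a linear relative Dehn function.
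\end{proof}

\begin{proof}[Proof of \textup{(RH-6)}~$\Longrightarrow$~\textup{(RH-4)}]
Suppose $Y(R)$ has a linear isoperimetric inequality with constant $C$. Then
$\hat\Gamma(S)$ is hyperbolic by
Theorem~\ref{thm:Graphs}(\ref{item:Isoperimetric}). By
Lemma~\ref{lem:ConedOff}, it remains to prove fineness.

Let $c$ be a circuit of length $n$ through an edge $e$. Modulo $2$, it is the
boundary of a set of at most $Cn$ cells. Call two cells adjacent if their
attaching paths share an edge, and divide the set into connected clusters.
Different clusters share no edge, so the boundary of each is a mod~$2$ cycle
contained in $c$. Such a cycle is zero or all of $c$. Hence $c$ is the boundary
of one cluster, and some cell of this cluster passes through $e$. Each edge
lies on only finitely many cells, so there are only finitely many such clusters
of size at most $Cn$.
\end{proof}

This completes the proof of Theorem~\ref{thm:Main}.

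\end{document}
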